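# EFFICIENT ESTIMATION OF LINEAR FUNCTIONALS IN NONLINEAR REGRESSION WITH MISSING RESPONSES: ROUGH FUNCTIONS AND ARBITRARY ERRORS

Claude

*Autonomous unpublished manuscript*

We study estimation of $Eh(X,Y)$ in a parametric regression model with independent centered errors and responses missing at random. An efficient estimator is known when $h$ is smooth and the error distribution has finite Fisher information. We construct a single imputation estimator that is efficient for every square-integrable $h$ if the Fisher information is finite, and for every error distribution with finite variance if $h$ is Lipschitz or of bounded variation in the response. The errors may be discrete or singular. If the probabilities of observing the response are known and bounded away from zero, a modified estimator is efficient for every such error distribution and every square-integrable $h$. Without any of these conditions, root-$n$ consistency can be impossible. In particular, the Lipschitz condition cannot be replaced by any weaker modulus of continuity.

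**1. Introduction.** Let $Y=r_\vartheta(X)+\varepsilon$, with $\vartheta$ in an open set $\Theta\subset\mathbb R^p$. The error $\varepsilon$ is independent of the covariate vector $X\in\mathbb R^d$ and has distribution function $F$, mean zero and variance $\sigma^2\in(0,\infty)$. The data are $n$ independent copies of $(X,ZY,Z)$, where the indicator $Z$ is conditionally independent of $Y$ given $X$, and $EZ>0$. The propensity $\pi(x)=P(Z=1|X=x)$ may vanish on part of the covariate space. Our target is $\kappa=Eh(X,Y)$, for a known real Borel function $h$ with $Eh^2(X,Y)<\infty$.

Müller (2009, Theorem 5.2) proved that a weighted, fully imputed estimator of $\kappa$ is efficient, given an efficient estimator of $\vartheta$. Her theorem requires that $h(x,\cdot)$ have a Lipschitz derivative and that $F$ have finite Fisher information. The first condition excludes all probabilities, such as $P(Y\le t)$. The second excludes uniform, exponential and discrete errors.

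Ideally, efficient estimation would be possible for all $h$ and all $F$. We show that this is false, but that it becomes true as soon as any one of the following holds:

- (a) $F$ has finite Fisher information;
- (b) $h(x,\cdot)$ is the sum of a Lipschitz function and a function of bounded variation, with square-integrable bounds;
- (c) $\pi$ is known and bounded away from zero, as it is for complete data.

One estimator covers (a) and (b), without knowing which of them holds (Theorem 4.5). Case (c) is Theorem 5.1. Theorem 5.2 shows that "Lipschitz" in (b) cannot be relaxed to any weaker modulus of continuity, and that neither half of (c) can be omitted.

Write $\varepsilon_j(\tau)=Y_j-r_\tau(X_j)$ and $N=\sum_jZ_j$. Let $\bar\varepsilon(\tau)$ and $\sigma_n^2(\tau)$ be the empirical mean and variance of the $N$ available residuals. For a function $k$ put

$$
\begin{aligned}
T_n(k,\tau)&=\frac1{nN}\sum_{i=1}^n\sum_{j=1}^nZ_jw_j(\tau)\,k\{X_i,r_\tau(X_i)+\varepsilon_j(\tau)\},\\
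w_j(\tau)&=1-\frac{\bar\varepsilon(\tau)\{\varepsilon_j(\tau)-\bar\varepsilon(\tau)\}}{\sigma_n^2(\tau)}.
\end{aligned}\tag{1.1}
$$

For $k=h$ this is Müller's estimator, with her empirical likelihood weights linearized. We make three further changes. We truncate $h$ at $\sqrt n$, which lets the error density supply the smoothness that $h$ lacks. We estimate $\vartheta$ and evaluate (1.1) on different halves of the sample. Finally, we use a new estimator $\hat\vartheta$. It is efficient if the Fisher information is finite. Otherwise *every interval of length $|\hat\vartheta-\vartheta|$ has $F$-probability $o_p(n^{-1/2})$*, uniformly in its position. For discontinuous $h$, the rate $\hat\vartheta-\vartheta=o_p(n^{-1/2})$ alone would not suffice.

Residual-based averages of the type (1.1) go back to Duan (1983); for their efficiency with complete data see Brown and Newey (1998). Koul, Müller and Schick (2012) and Müller and Schick (2017) justify complete case analysis for characteristics of the conditional distribution, such as $\vartheta$ but not $\kappa$. Dai and Müller (2019) estimate $\kappa$ efficiently in the larger model without independence of $X$ and $\varepsilon$, where the bound is different.

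For infinite Fisher information, Stone (1975) and Koul and Susarla (1983) obtain the rate $o_p(n^{-1/2})$ for location and regression parameters under symmetry. Compton and Valiant (2025), Compton and Schramm (2026) and Wang and Gao (2026) obtain optimal or nearly optimal finite-sample rates under shape constraints such as symmetric log-concavity. Our results are asymptotic, for a fixed distribution, and need no shape constraint. We do not study computation, and our tuning constants are chosen for the convenience of the proofs.

Several of our tools are borrowed. Cross-fitting is as in Schick (1986), and the score estimator follows Cox (1985) and Hyvärinen (2005). The statistic $\Omega$ below is related to the minimum distance criteria in Koul (2002) and to the interval counts of Compton and Valiant (2025) and Compton and Schramm (2026). Case (c) uses the augmentation of Robins, Rotnitzky and Zhao (1994). The counterexamples are in the spirit of Ritov and Bickel (1990) and Robins and Ritov (1997).

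Section 2 expands (1.1), and Section 3 recalls the efficiency bound. Section 4 constructs $\hat\vartheta$ and proves the main result. Section 5 treats special cases and the counterexamples. An empirical process lemma is in the Appendix.

**2. Expansion of the imputed estimator.** Let $G$ be the law of $X$ and $G_1$ its law given $Z=1$. Note that $G_1\le G/EZ$ and that $\varepsilon$ is independent of $(X,Z)$. If $F$ has an absolutely continuous density $f$, put $\ell=-f'/f$ and $I=E\ell^2(\varepsilon)$. Otherwise put $I=\infty$.

ASSUMPTION 1. The map $(\tau,x)\mapsto r_\tau(x)$ is measurable. There are $\dot r\in L_2(G)^p$ and functions $a_\eta$, with $Ea_\eta^2(X)\to0$ as $\eta\to0$, such that
$$|r_\tau(x)-r_\vartheta(x)-\dot r(x)^\top(\tau-\vartheta)|\le|\tau-\vartheta|\,a_\eta(x),\qquad|\tau-\vartheta|\le\eta .$$

This is weaker than Müller's Lipschitz condition on the gradient. Introduce the concentration function
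$$Q(s)=\sup_u\{F(u+s)-F(u)\},\qquad s\ge0 .$$
A covering argument shows that, for $s>0$ and $t\ge0$,
$$F(A)\le(t+1)Q(s)\quad\text{for every interval $A$ of length }ts.\tag{2.1}$$
In particular, $Q(s)\ge sQ(1)/2$ for $s\le1$.

Put $H(x,y)=h\{x,r_\vartheta(x)+y\}$. The next assumption is used only when $I=\infty$.

ASSUMPTION 2. There is $B\in L_2(G)$ such that
$$\int|H(x,y+s)-H(x,y)|\,F(dy)\le B(x)Q(|s|),\qquad|s|\le1 .$$

By Fubini's theorem and (2.1), this holds for every $F$ if the total variation of $h(x,\cdot)$ has a bound in $L_2(G)$. It also holds for every $F$ if $|h(x,y+s)-h(x,y)|\le|s|B_1(x,y)$ for $|s|\le1$, with $EB_1^2(X,Y)<\infty$. It is preserved under sums.

Write $\chi(X)=E\{h(X,Y)|X\}$, $\bar h(\varepsilon)=E\{h(X,Y)|\varepsilon\}$ and $\mu=E\{\dot r(X)|Z=1\}$, and set
$$g_0=\chi(X)-\kappa+\frac Z{EZ}\Big[\bar h(\varepsilon)-\kappa-\frac{E\{\varepsilon\bar h(\varepsilon)\}}{\sigma^2}\varepsilon\Big].$$
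Its value at the $i$th observation is $g_{0i}$. If $I<\infty$, also set
$$\zeta=\{\dot r(X)-\mu\}\ell(\varepsilon)+\mu\varepsilon/\sigma^2,\qquad D=E\{h(X,Y)\zeta\}.$$

For a deterministic sequence $\tau_n$, let $\delta_n=r_{\tau_n}-r_\vartheta$ and $\Delta_n=\delta_n(X)-\delta_n(X')$, where $X'\sim G_1$ is independent of $(X,Y)$.

LEMMA 2.1. *Let Assumption 1 hold and $\tau_n=\vartheta+O(n^{-1/2})$. Suppose that $Ek_n^2(X,Y)$ is bounded and that $K_n=k_n(X,Y+\Delta_n)$ converges to $h(X,Y)$ in mean square. Then*
$$T_n(k_n,\tau_n)=EK_n+\frac1n\sum_{i=1}^ng_{0i}+\frac{E\{\varepsilon\bar h(\varepsilon)\}}{\sigma^2}\mu^\top(\tau_n-\vartheta)+o_p(n^{-1/2}).$$

PROOF. Put $K_{ij}=k_n\{X_i,r_{\tau_n}(X_i)+\varepsilon_j(\tau_n)\}$ and $H_{ij}=H(X_i,\varepsilon_j)$. Since $K_{ii}=k_n(X_i,Y_i)$, the diagonal terms contribute $O_p(1/n)$. For $i\ne j$ and given $Z_j=1$, the pair $(K_{ij},H_{ij})$ is distributed as $(K_n,h(X,Y))$.

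Thus the centered kernels $Z_j(K_{ij}-EK_n)$ and $Z_j(H_{ij}-\kappa)$ differ by $o(1)$ in mean square, and their U-statistics differ by $o_p(n^{-1/2})$. The Hoeffding decomposition of the second gives
$$\frac1{nN}\sum_{i,j}Z_jK_{ij}=EK_n+\frac1n\sum_i\Big[\chi(X_i)-\kappa+\frac{Z_i}{EZ}\{\bar h(\varepsilon_i)-\kappa\}\Big]+o_p(n^{-1/2}).$$
The weights subtract from this the quantity
$$\frac{\bar\varepsilon(\tau_n)}{\sigma_n^2(\tau_n)}\cdot\frac1{nN}\sum_{i,j}Z_j\{\varepsilon_j(\tau_n)-\bar\varepsilon(\tau_n)\}K_{ij}.$$
The second factor tends in probability to $E\{\varepsilon\bar h(\varepsilon)\}$, by the Cauchy–Schwarz inequality and the law of large numbers for U-statistics. Assumption 1 gives $\sigma_n^2(\tau_n)=\sigma^2+o_p(1)$ and
$$\bar\varepsilon(\tau_n)=\frac1n\sum_i\frac{Z_i\varepsilon_i}{EZ}-\mu^\top(\tau_n-\vartheta)+o_p(n^{-1/2}).$$
Combining these statements proves the lemma. □

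Write $[y]_c=\max\{-c,\min(y,c)\}$, $h_n=[h]_{\sqrt n}$ and $H_n=[H]_{\sqrt n}$. Then
$$\sqrt n\,E|h_n-h|\le E\big(h^2\mathbf 1\{|h|>\sqrt n\}\big)\to0.\tag{2.2}$$

THEOREM 2.2. *Let Assumption 1 hold, and let $\tau_n$ be deterministic.*

(a) *If $I<\infty$ and $\tau_n=\vartheta+O(n^{-1/2})$, then*
$$T_n(h_n,\tau_n)=\kappa+\frac1n\sum_ig_{0i}+D^\top(\tau_n-\vartheta)+o_p(n^{-1/2}).$$

(b) *If Assumption 2 holds and $Q(|\tau_n-\vartheta|)=o(n^{-1/2})$, then*
$$T_n(h_n,\tau_n)=\kappa+\frac1n\sum_ig_{0i}+o_p(n^{-1/2}).$$

PROOF. We apply Lemma 2.1 with $K_n=H_n(X,\varepsilon+\Delta_n)$.

(a) Passing to subsequences, assume $\sqrt n(\tau_n-\vartheta)\to t$. Then $\sqrt n\Delta_n\to\Lambda=\{\dot r(X)-\dot r(X')\}^\top t$ in mean square.

The function $\phi=\sqrt f$ has derivative $\phi'=-\ell\phi/2\in L_2(\mathbb R)$. Hence $\|\phi(\cdot-s)-\phi+s\phi'\|_2/|s|$ is bounded and tends to zero with $s$. Take integrals and $L_2$-limits with respect to $G\times G_1\times$ Lebesgue measure. Since $n\Delta_n^2$ is uniformly integrable,
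$$\xi_n=\sqrt n\{\phi(\cdot-\Delta_n)-\phi\}\to\Lambda\ell\phi/2\quad\text{in }L_2.\tag{2.3}$$
Substituting $y-\Delta_n$ for $y$ gives $EK_n=\int H_n(\phi+n^{-1/2}\xi_n)^2$, and so
$$\sqrt n(EK_n-\kappa)=\sqrt n\int(H_n-H)\phi^2+2\int H_n\phi\,\xi_n+\int\frac{H_n}{\sqrt n}\,\xi_n^2.\tag{2.4}$$
The first term vanishes in the limit by (2.2). So does the third, because $H_n/\sqrt n$ is bounded by one and tends to zero pointwise, while $\xi_n^2$ converges in $L_1$. The second tends to
$$E\{H\ell(\varepsilon)\Lambda\}=E[h(X,Y)\{\dot r(X)-\mu\}\ell(\varepsilon)]^\top t .$$

The same argument shows that $H_n\phi(\cdot-\Delta_n)=H_n\phi+n^{-1/2}H_n\xi_n\to H\phi$ in $L_2$. Translation of $y$ by $\Delta_n$ is an isometry of $L_2$. It converges strongly to the identity, since $\Delta_n\to0$ in probability. Applying it, we find $H_n(x,y+\Delta_n)\phi(y)\to H\phi$ in $L_2$. This says that $K_n\to h(X,Y)$ in mean square, and Lemma 2.1 gives (a).

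(b) Let $s=|\tau_n-\vartheta|$, which is $o(n^{-1/2})$ by (2.1). If $s=0$, then $K_n=h_n(X,Y)$. Otherwise use $E\Delta_n^2=O(s^2)$. Truncation is a contraction, so Assumption 2 and (2.1) give
$$E|K_n-h_n(X,Y)|\le E\{B(X)(|\Delta_n|/s+1)\}\,Q(s)+2\sqrt n\,P(|\Delta_n|>1)=o(n^{-1/2}).$$
Since $|K_n-h_n|\le2\sqrt n$, it follows that $E(K_n-h_n)^2\to0$. Now apply (2.2) and Lemma 2.1. □

**3. Efficiency.** Let $\Sigma=\operatorname{Cov}\{\dot r(X)|Z=1\}$. For $I<\infty$ put
$$J=E(\zeta\zeta^\top|Z=1)=I\Sigma+\mu\mu^\top/\sigma^2 .$$
If $J$ is invertible, the canonical gradient of $\kappa$ is
$$g_*=g_0+D^\top J^{-1}\zeta\,Z/EZ\tag{3.1}$$
by Müller (2009, Lemma 4.1). If $\vartheta$ is known, the same projection gives $g_0$, and it then involves no density. For $I=\infty$ we put $g_*=g_0$.

We call an estimator *efficient* if it is asymptotically linear with influence function $g_*$. For $I=\infty$ this means that it attains the Hájek–Le Cam bound of the submodel with $\vartheta$ known, which is a fortiori a lower bound in the full model.

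The calculation of $g_*$ presupposes that $\kappa$ can be differentiated along Hellinger differentiable paths. This is so whenever $Eh^2$ stays bounded along the path (Bickel et al. 1998, Proposition A.5.2). For a function that is square integrable only under the true law, the expectation need not exist under neighboring laws. The bound then refers to the truncated functional $Eh_n$. This differs from $\kappa$ by $o(n^{-1/2})$ at the true law, and the calculation (2.4) shows that it has the required derivative along every such path.

**4. Estimation of the parameter and main result.** We need one more assumption.

ASSUMPTION 3. The matrix $J$ is invertible if $I<\infty$, and $\Sigma$ is invertible if $I=\infty$. A root-$n$ consistent estimator $\bar\vartheta$ of $\vartheta$ is available.

Least squares provides $\bar\vartheta$ under the usual conditions. We round $\bar\vartheta$ to the grid $n^{-1/2}\mathbb Z^p$. Only boundedly many grid points lie within distance $Kn^{-1/2}$ of $\vartheta$, for each $K$. Hence, following Le Cam, we may treat $\bar\vartheta=\vartheta+O(n^{-1/2})$ as deterministic in all proofs.

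Split the sample into halves. Let $(X_j,Y_j)$, $j=1,\dots,m$, be the complete cases in one half, and write $\operatorname{av}$ for $m^{-1}\sum_{j\le m}$. Conditioning on the indicators, we may take these cases to be i.i.d. with $X_j\sim G_1$, and $m$ to be deterministic with $m/n\to EZ/2$. Put
$$\rho=1/\log n,\qquad\lambda=\rho^6,\qquad\mathcal B=\{\tau\in\Theta:|\tau-\bar\vartheta|\le n^{-1/4}\}.$$
We write $O_p^*$ for $O_p$ up to a power of $\log n$.

Let $b(x)$ have coordinates $[\sqrt n\{r_{\bar\vartheta+u/\sqrt n}(x)-r_{\bar\vartheta}(x)\}]_{\log n}$, where $u$ runs through the standard basis. By Assumption 1, $b\to\dot r$ in $L_2(G_1)$. Set
$$\bar b=\operatorname{av}b(X_j),\quad c_j=b(X_j)-\bar b,\quad\tilde\varepsilon_j=\varepsilon_j(\bar\vartheta),\quad\hat\sigma^2=\operatorname{av}\tilde\varepsilon_j^2,\quad\hat\Sigma=\operatorname{av}c_jc_j^\top .$$

Let $\mathcal H$ be the Sobolev space with norm $\|\psi\|^2=\sum_{i=0}^3\int(\psi^{(i)})^2$. The functions $\psi,\psi',\psi''$ are bounded by $\|\psi\|$. Let $\hat\psi$ maximize
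$$\operatorname{av}\{2\psi'(\tilde\varepsilon_j)-\psi^2(\tilde\varepsilon_j)\}-\lambda\|\psi\|^2$$
over $\mathcal H$, and let $\hat I$ be the maximum. With $\hat J=\hat I\hat\Sigma+\bar b\bar b^\top/\hat\sigma^2$, define
$$
\begin{aligned}
U(\tau)&=\hat J^{-1}\operatorname{av}\Big(c_j\big[\hat\psi(\tilde\varepsilon_j)-\hat I\{r_\tau(X_j)-r_{\bar\vartheta}(X_j)\}\big]+\bar b\,\varepsilon_j(\tau)/\hat\sigma^2\Big),\\
\Omega(\tau)&=\sup_{0<u'-u\le\rho}\big|\operatorname{av}c_j\mathbf 1\{u<\varepsilon_j(\tau)\le u'\}\big|,\\
\hat M&=1+\rho^{-1}\sup_u\operatorname{av}\mathbf 1\{u<\tilde\varepsilon_j\le u+\rho\}.
\end{aligned}
$$
Our estimator $\hat\vartheta$ is any point of $\mathcal B$ that minimizes
$$\mathcal C(\tau)=\Omega(\tau)+\hat M\,|U(\tau)|\tag{4.1}$$
to within $1/n$. (A universally measurable choice exists.) The term $U$ is a linearized efficient score. The term $\Omega$ detects the features of $F$ at scales below $\rho$, and it is negligible when $I<\infty$.

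Let $\psi_\lambda$ maximize $2E\psi'(\varepsilon)-E\psi^2(\varepsilon)-\lambda\|\psi\|^2$, and let $I_\lambda$ be the maximum. The normal equations are
$$E\psi'=E(\psi_\lambda\psi)+\lambda\langle\psi_\lambda,\psi\rangle,\qquad\psi\in\mathcal H.\tag{4.2}$$
With the Cauchy–Schwarz inequality they give
$$I_\lambda=E\psi_\lambda'=E\psi_\lambda^2+\lambda\|\psi_\lambda\|^2\le1/\lambda,\qquad(E\psi')^2\le I_\lambda(E\psi^2+\lambda\|\psi\|^2).\tag{4.3}$$
For every $F$, the supremum of $2E\psi'-E\psi^2$ over $\psi\in C_c^1$ equals $I$ (Huber 1981, Theorem 4.2). By approximation the same is true over $\mathcal H$, so $I_\lambda\uparrow I>0$. If $I<\infty$, then $E\psi'=E(\psi\ell)$, and therefore $E(\psi_\lambda-\ell)^2\le I-I_\lambda\to0$.

LEMMA 4.1. *Under Assumptions 1 and 3, uniformly in $\tau\in\mathcal B$,*
$$U(\tau)=U(\vartheta)-(\tau-\vartheta)+o_p(1)|\tau-\vartheta|.\tag{4.4}$$
*Moreover, $U(\vartheta)=O_p\{(nI_\lambda)^{-1/2}\}$. If $I<\infty$, then $U(\vartheta)=J^{-1}\operatorname{av}\zeta_j+o_p(n^{-1/2})$.*

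PROOF. Let $L_y,L_y'\in\mathcal H$ represent the functionals $\psi\mapsto\psi(y)$ and $\psi\mapsto\psi'(y)$. Both have norm at most one and are Lipschitz in $y$. We have
$$\psi_\lambda=\{E(L_\varepsilon\otimes L_\varepsilon)+\lambda\}^{-1}EL_\varepsilon',$$
and $\hat\psi$ is the same expression with averages over the $\tilde\varepsilon_j$.

The difference $d_j=\tilde\varepsilon_j-\varepsilon_j$ is a function of $X_j$, and $\operatorname{av}d_j^2=O_p(1/n)$. So those averages differ from the expectations by $O_p(n^{-1/2})$, in Hilbert–Schmidt norm and in $\mathcal H$, respectively. Consequently
$$\|\hat\psi-\psi_\lambda\|+|\hat I-I_\lambda|=O_p(\lambda^{-2}n^{-1/2})=O_p^*(n^{-1/2}).\tag{4.5}$$
Also $\hat\Sigma$, $\bar b$ and $\hat\sigma^2$ are consistent for $\Sigma$, $\mu$ and $\sigma^2$. Assumption 3 now yields $\hat J^{-1}=O_p(1/I_\lambda)$, and $\hat J=J+o_p(1)$ if $I<\infty$. By Assumption 1, uniformly on $\mathcal B$,
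$$\hat J\{U(\tau)-U(\vartheta)\}=-\hat J(\tau-\vartheta)+(1+\hat I)\,o_p(1)|\tau-\vartheta| .$$
This proves (4.4).

Next, a Taylor expansion gives
$$
\begin{aligned}
&\operatorname{av}c_j\{\hat\psi(\varepsilon_j+d_j)-\hat Id_j-\psi_\lambda(\varepsilon_j)\}\\
&\qquad=\operatorname{av}c_j(\hat\psi-\psi_\lambda)(\varepsilon_j)+\operatorname{av}c_jd_j\{\hat\psi'(\varepsilon_j)-\hat I\}+O_p^*(1/n).
\end{aligned}
$$
Since $\sum c_j=0$, each coordinate of $\operatorname{av}c_jL_{\varepsilon_j}$ is centered given the covariates, and so has norm $O_p(n^{-1/2})$. By (4.5), the first term on the right is $O_p^*(1/n)$.

In the second term, replacing $(\hat\psi,\hat I)$ by $(\psi_\lambda,I_\lambda)$ costs $O_p^*(1/n)$. What remains is conditionally centered by (4.3), and is also $O_p^*(1/n)$. Therefore
$$\hat JU(\vartheta)=\operatorname{av}c_j\psi_\lambda(\varepsilon_j)+\bar b\operatorname{av}\varepsilon_j/\hat\sigma^2+O_p^*(1/n).$$
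Given the covariates, the first average is centered, with covariance matrix at most $I_\lambda\hat\Sigma/m$. This gives the order of $U(\vartheta)$. If $I<\infty$, conditional variance bounds allow us to replace first $\psi_\lambda$ by $\ell$, and then $c_j$ by $\dot r(X_j)-\mu$, at a cost of $o_p(n^{-1/2})$. □

Put $M=1+Q(\rho)/\rho$. The next lemma shows that the weight $\hat M$ in (4.1) is small compared with the precision of $U$.

LEMMA 4.2. *Under Assumptions 1 and 3, $M/4\le\hat M\le4M$ with probability tending to one. If $F$ is continuous and $I=\infty$, then $M=o(I_\lambda^{1/2})$.*

PROOF. The fraction of indices with $|d_j|>\rho$ is $O_p^*(1/n)$, and the empirical distribution function of the $\varepsilon_j$ is uniformly within $O_p(n^{-1/2})$ of $F$. So each of $\rho(\hat M-1)$ and $Q(\rho)$ is at most three times the other, plus $O_p(n^{-1/2})$. This gives the first claim.

For the second, take a smooth nondecreasing $\Phi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[2,\infty)$, with $\Phi'\ge1/2$ on $[0,1]$. For fixed $R\le1$ and $\rho<R$, let
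$$\psi(y)=\Phi\{(y-u)/\rho\}-\Phi\{(y-u)/R\}.$$
Then $E\psi^2\le Q(3R)$, $\|\psi\|^2\le C\rho^{-5}$, and $E\psi'\ge\{F(u+\rho)-F(u)\}/(2\rho)-C/R$. Apply (4.3) and take the supremum over $u$ to obtain
$$\frac{Q(\rho)}{2\rho}\le\frac CR+I_\lambda^{1/2}\{Q(3R)+C\rho\}^{1/2}.$$
As $I_\lambda\to\infty$, we get $\limsup M/I_\lambda^{1/2}\le2Q(3R)^{1/2}$. Now let $R\to0$. □

The following inequality is the key to the case $I=\infty$.

LEMMA 4.3. *Let Assumptions 1 and 3 hold, with $\Sigma$ invertible. There is $c_0>0$ such that, with probability tending to one, simultaneously for all $\tau\in\mathcal B$,*
$$c_0Q(|\tau-\vartheta|)\le\Omega(\tau)+\Omega(\vartheta)+O_p(1)M|\tau-\vartheta|+R_n .$$
*Both $\Omega(\vartheta)$ and $R_n$ are $O_p(n^{-1/2})$, and both are $o_p(n^{-1/2})$ if $F$ is continuous.*

PROOF. The statements on $\Omega(\vartheta)$ follow from $\sum c_j=0$ and Lemma A.1; they do not need invertibility. Let $\eta=2n^{-1/4}$, and write $\tau=\vartheta+sv$ with $|v|=1$ and $0<s\le\eta$. Put
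$$z_j=\dot r(X_j)-\mu,\qquad t_j=\{r_\tau(X_j)-r_\vartheta(X_j)\}/s-v^\top\mu,$$
$$e_j=|c_j-z_j|+a_\eta(X_j),\qquad A_j=|z_j|+a_\eta(X_j).$$
The variables $e_j$ and $A_j$ do not depend on $\tau$, and $\operatorname{av}e_j^2=o_p(1)$. We have $|t_j|\le A_j$, and any two of $v^\top c_j$, $t_j$, $v^\top z_j$ differ by at most $e_j$. We bound
$$V(u)=\operatorname{av}v^\top c_j\big(\mathbf 1\{\varepsilon_j\le u+st_j\}-\mathbf 1\{\varepsilon_j\le u\}\big)$$
from both sides.

*Upper bound.* The first indicator equals $\mathbf 1\{\varepsilon_j(\tau)\le u-sv^\top\mu\}$. Hence $|V(u)-V(u')|\le\Omega(\tau)+\Omega(\vartheta)$ for $|u-u'|\le\rho$, and
$$V(u)\le\Omega(\tau)+\Omega(\vartheta)+\frac1\rho\int_u^{u+\rho}|V(u')|\,du' .$$
The $j$th summand of $V(u')$ vanishes outside an interval of length at most $sA_j$ with endpoint $\varepsilon_j$. Distinguishing the cases $\eta A_j<\rho$ and $\eta A_j\ge\rho$, we bound the last term by
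$$\frac s\rho\operatorname{av}|c_j|A_j\mathbf 1\{u-\rho<\varepsilon_j\le u+2\rho\}+\frac{s\eta}{\rho^2}\operatorname{av}|c_j|A_j^2 .$$
By Lemma A.1(i), the first average is at most $3Q(\rho)\operatorname{av}|c_j|A_j+O_p^*(n^{-1/2})$, uniformly in $u$. The second term is $sO_p^*(n^{-1/4})$. Thus
$$\sup_uV(u)\le\Omega(\tau)+\Omega(\vartheta)+O_p(1)Ms.\tag{4.6}$$

*Lower bound.* Under $G_1$, each $v^\top\{\dot r(X)-\mu\}$ is centered and nondegenerate. By compactness of the unit sphere, there are $\gamma\in(0,1]$ and finitely many sets $\mathcal X_l$ of positive $G_1$-probability such that, for each $v$, we have $v^\top(\dot r-\mu)\ge2\gamma$ on one of them. Take that set, and let $q_j=\mathbf 1\{X_j\in\mathcal X_l,\ e_j\le\gamma\}$.

If $q_j=1$, then $v^\top c_j\ge\gamma$ and $t_j\ge\gamma$. For any $j$, the summand of $V(u)$ is nonnegative unless $v^\top c_j$ and $t_j$ have opposite signs, and in that case both are at most $e_j$ in modulus. Hence
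$$V(u)\ge\gamma\operatorname{av}q_j\mathbf 1\{u<\varepsilon_j\le u+\gamma s\}-\operatorname{av}e_j\mathbf 1\{|\varepsilon_j-u|\le se_j\}.$$
Replace the indicators involving $\varepsilon_j$ by their conditional expectations given the covariates. By Lemma A.1, the error is bounded, uniformly in $u$, $s$ and $l$, by a variable $R_n$ of the stated order.

By (2.1) we can choose $u$ with $F(u+\gamma s)-F(u)\ge\gamma Q(s)/4$. Using (2.1) again,
$$V(u)\ge Q(s)\Big\{\frac{\gamma^2}4\operatorname{av}q_j-\operatorname{av}e_j(2e_j+1)\Big\}-R_n .$$
The expression in braces tends in probability to $\gamma^2G_1(\mathcal X_l)/4>0$. Comparison with (4.6) completes the proof. □

THEOREM 4.4. *Let Assumptions 1 and 3 hold.*

(a) *If $I<\infty$, then $\hat\vartheta-\vartheta=J^{-1}\operatorname{av}\zeta_j+o_p(n^{-1/2})$.*

(b) *If $I=\infty$, then $Q(|\hat\vartheta-\vartheta|)=o_p(n^{-1/2})$. In particular, $\hat\vartheta-\vartheta=o_p(n^{-1/2})$. If $F$ has an atom, then $P(\hat\vartheta=\vartheta)\to1$.*

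PROOF. (a) Here $f$ is bounded, so $\hat M=O_p(1)$. Fix $t$ and let $\tau_n=\vartheta+n^{-1/2}t$. If $\tau_n$ were the true parameter, with $G_1$ and $F$ unchanged, then $\Omega(\tau_n)$ would have the law that $\Omega(\vartheta)$ actually has. It would therefore be $o_p(n^{-1/2})$. The argument for (2.3), with $\delta_n(X)$ in place of $\Delta_n$, shows that these alternatives are Hellinger differentiable, and hence mutually contiguous with the true law. So $\Omega(\tau_n)=o_p(n^{-1/2})$ also under the true law.

Apply this to the finitely many $t\in a\mathbb Z^p$ with $|t|\le K$, where $a>0$ is fixed. If $K$ is large, then with probability close to one some of these points lies within $a\sqrt{p/n}$ of $\vartheta+U(\vartheta)$. At that point $|U|\le a\sqrt{p/n}+o_p(n^{-1/2})$, by (4.4). As $a$ is arbitrary, $\inf_{\mathcal B}\mathcal C=o_p(n^{-1/2})$. Thus $U(\hat\vartheta)=o_p(n^{-1/2})$, and Lemma 4.1 gives (a).

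(b) We have $\mathcal C(\hat\vartheta)\le\mathcal C(\vartheta)+1/n$. By (4.4), with probability tending to one,
$$|\hat\vartheta-\vartheta|\le2|U(\hat\vartheta)|+2|U(\vartheta)|.$$
Lemmas 4.2 and 4.3 therefore give
$$Q(|\hat\vartheta-\vartheta|)\le O_p(1)\{\Omega(\vartheta)+M|U(\vartheta)|+R_n+1/n\}.$$
If $F$ is continuous, the right-hand side is $o_p(n^{-1/2})$ by Lemmas 4.1–4.3. If $F$ has an atom, the right-hand side is $O_p^*(n^{-1/2})$, whereas $Q(s)$ is at least the mass of the atom for every $s>0$. Hence $P(\hat\vartheta=\vartheta)\to1$, and $Q(0)=0$. □

Let $\hat\vartheta_1,\hat\vartheta_2$ be the estimators from the two halves. Let $T^{(1)}(\tau),T^{(2)}(\tau)$ be the versions of $T_n(h_n,\tau)$ computed from the two halves. Our estimator of $\kappa$ is
$$\hat\kappa=\tfrac12\{T^{(1)}(\hat\vartheta_2)+T^{(2)}(\hat\vartheta_1)\}.$$

THEOREM 5.2 of Müller (2009) is improved by the following main result.

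THEOREM 4.5. *Let Assumptions 1 and 3 hold and $Eh^2(X,Y)<\infty$. Suppose that $I<\infty$ or that Assumption 2 holds. Then $\hat\kappa$ is efficient:*
$$\hat\kappa=\kappa+\frac1n\sum_{i=1}^ng_*(X_i,Z_iY_i,Z_i)+o_p(n^{-1/2}).$$
*In particular, $\sqrt n(\hat\kappa-\kappa)$ is asymptotically normal with mean zero and variance*
$$\operatorname{Var}\chi(X)+\frac1{EZ}\Big[\operatorname{Var}\bar h(\varepsilon)-\frac{E^2\{\varepsilon\bar h(\varepsilon)\}}{\sigma^2}+D^\top J^{-1}D\Big],$$
*where the last term is omitted if $I=\infty$.*

PROOF. With $\bar\vartheta$ deterministic, each $\hat\vartheta_i$ is independent of the half into which it is inserted. Theorem 2.2 holds along every admissible deterministic sequence. By conditioning and Theorem 4.4, it therefore holds with $\hat\vartheta_i$ in place of $\tau_n$.

For $I=\infty$ this is the assertion. For $I<\infty$ there is the additional term
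$$\tfrac12D^\top(\hat\vartheta_1+\hat\vartheta_2-2\vartheta)=D^\top J^{-1}\frac1n\sum_i\frac{Z_i\zeta_i}{EZ}+o_p(n^{-1/2}),$$
which completes (3.1). The variance follows from the orthogonality of the terms of $g_*$. □

**5. Special cases and counterexamples.**

5.1. *Special cases.* If $I<\infty$, Theorem 4.5 covers $P\{(X,Y)\in A\}$ for every Borel set $A$. For every $F$ it covers $P(Y\le t)$ and, when $EY^2<\infty$, also $E|Y-t|$ and $E(Y-t)_+$. For the mean response, $g_0=r_\vartheta(X)-EY$. So if $I=\infty$, the asymptotic variance is $\operatorname{Var}r_\vartheta(X)$, however small $EZ$ is.

A free intercept makes $\Sigma$ singular. This is allowed if $I<\infty$. To cover $I=\infty$ as well, absorb the intercept into $\varepsilon$, so that the mean of $F$ is unrestricted. Take $w_j=1$, and delete all terms containing $\sigma^{-2}$ or $\hat\sigma^{-2}$. The proofs go through with these terms deleted, and Assumption 3 then concerns only the remaining parameters.

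5.2. *Known propensity.* Let $\mathcal K$ be the Sobolev space of order $d+4$ on $\mathbb R^{d+1}$. Point evaluations on $\mathcal K$ are uniformly bounded, and the trace theorem gives $\sup_x\|k(x,\cdot)\|\le C\|k\|_{\mathcal K}$.

From one half of the sample compute $\check\vartheta$, a minimizer of $|U|$ over $\mathcal B$ to within $1/n$. From the same half compute the minimizer $\hat k\in\mathcal K$ of
$$\operatorname{av}\{k(X_j,Y_j)-[h(X_j,Y_j)]_{\log n}\}^2+\rho\|k\|_{\mathcal K}^2 .$$
On the other half, of size $n'$, compute
$$T_{n'}(\hat k,\check\vartheta)+\frac1{n'}\sum_i\frac{Z_i}{\pi(X_i)}(h-\hat k)(X_i,Y_i).\tag{5.1}$$
Interchange the halves, and let $\check\kappa$ be the average of the two results.

THEOREM 5.1. *Let Assumptions 1 and 3 hold, and let $\pi$ be known and bounded away from zero. Then $\check\kappa$ is efficient for every $F$ and every $h$ with $Eh^2(X,Y)<\infty$.*

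PROOF. By Lemma 4.1, $\check\vartheta-\vartheta=O_p\{(nI_\lambda)^{-1/2}\}$. If $I<\infty$, then $U\{\vartheta+U(\vartheta)\}=o_p(n^{-1/2})$, so $\check\vartheta$ has the expansion in Theorem 4.4(a).

As in (4.5), $\hat k$ is within $O_p^*(n^{-1/2})$ of the minimizer of the expected criterion. The minimum of that criterion tends to zero, since $\mathcal K$ is dense in $L_2$ of any Borel probability measure. The $L_2$-norms with and without conditioning on $Z=1$ are equivalent, because $\pi$ is bounded below. Conditioning on the first half, we may thus replace $(\hat k,\check\vartheta)$ by deterministic $(k_n,\tau_n)$ with
$$E(k_n-h)^2+\rho\|k_n\|_{\mathcal K}^2\to0,\qquad|\tau_n-\vartheta|=O\{(nI_\lambda)^{-1/2}\}.$$

By Chebyshev's inequality, the second term of (5.1) is $\kappa-Ek_n+o_p(n^{-1/2})$. Since $|K_n-k_n(X,Y)|\le C\|k_n\|_{\mathcal K}|\Delta_n|$, Lemma 2.1 applies to the first term.

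It remains to evaluate $EK_n-Ek_n$. Use a Taylor expansion, and apply (4.2) to $k_n\{x,r_\vartheta(x)+\cdot\}$. By (4.3), the penalty term in (4.2) is at most $C(\lambda I_\lambda)^{1/2}\|k_n\|_{\mathcal K}=o(I_\lambda^{1/2})$. Since $E\Delta_n^2=O\{1/(nI_\lambda)\}$ and $E\psi_\lambda^2\le I_\lambda$, we get
$$
\begin{aligned}
EK_n-Ek_n&=E\{\Delta_n\psi_\lambda(\varepsilon)k_n(X,Y)\}+o(n^{-1/2})\\
&=E\{\Delta_n\psi_\lambda(\varepsilon)H(X,\varepsilon)\}+o(n^{-1/2}).
\end{aligned}
$$
If $I<\infty$, then $\psi_\lambda\to\ell$ in $L_2(F)$, and (5.1) has the expansion of Theorem 2.2(a).

If $I=\infty$, then $\psi_\lambda/I_\lambda^{1/2}$ is bounded in $L_2(F)$. By (4.2) and (4.3), its inner product with each $\psi\in\mathcal H$ tends to zero, so it converges weakly to zero. Dominated convergence gives $I_\lambda^{-1/2}\int\psi_\lambda H(\cdot,y)\,F(dy)\to0$ in $L_2(G)$. Hence $EK_n-Ek_n=o(n^{-1/2})$, and (5.1) has the expansion of Theorem 2.2(b). We conclude as in the proof of Theorem 4.5. □

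5.3. *Counterexamples.* Say that a rate $\alpha_n>0$ is *unattainable* in a family of distributions if, for every sequence of estimators $\tilde\kappa_n$, there is a fixed member of the family under which $(\tilde\kappa_n-\kappa)/\alpha_n$ is not bounded in probability.

THEOREM 5.2. *Consider the model $Y=\vartheta X+\varepsilon$.*

(a) *Let $X$ be uniform on $\{0,1,2\}$ and $Z=\mathbf 1\{X\ne1\}$. Let $\omega$ be continuous, concave and increasing, with $\omega(0)=0$ and $\omega(s)/s\to\infty$ as $s\to0$. Let $\alpha_n=o\{\omega(n^{-1/2})\}$. There are a bounded $h=h(y)$ with $|h(y)-h(y')|\le\omega(|y-y'|)$ and an error density $f$ for which $\alpha_n$ is unattainable, even though only $\vartheta$ is unknown.*

(b) *Let $\alpha_n\to0$. There are a bounded, uniformly continuous $h=h(y)$ and an error density $f$ for which $\alpha_n$ is unattainable, even though $f$ is known and $2/5\le\pi(\cdot)\le2/3$.*

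*In both cases $f$ is bounded, continuous and symmetric, with finite variance, and Assumptions 1 and 3 hold.*

Taking $\alpha_n=n^{-1/2}$ in (a) shows that Theorem 4.5 is exact on the scale of moduli of continuity. All functions with modulus $\omega$ can be handled for all $F$ if and only if $\omega(s)=O(s)$.

PROOF. In this proof, $\pi$ without an argument is the circle constant. Let $f_0$ be the density proportional to $(\sin y/y)^4$. It has finite variance and finite Fisher information, and its characteristic function vanishes outside $[-4,4]$.

Let $a_l=2^{-l-1}$ for $l\ge1$, and $\nu_0=1$. We shall choose $\nu_l$ inductively as a large multiple of $10\nu_{l-1}$. Put
$$f(y)=f_0(y)\Big\{1+\sum_{l\ge1}a_l\cos(\nu_ly)\Big\}.$$
The support of the characteristic function of $f_0$ shows that $f$ is a density and that
$$E\cos\{\nu_l(t+\varepsilon)\}=\tfrac12a_l\cos(\nu_lt).\tag{5.2}$$
In both examples below, Assumptions 1 and 3 hold with $\bar\vartheta$ the least squares estimator.

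In each part we construct sample sizes $n_k\to\infty$ and a prior involving independent fair bits, with two properties. Changing the $k$th bit changes $\kappa$ by at least $2k\alpha_{n_k}$. It changes the law of a sample of size $n_k$, given the bits, by at most $1/2$ in total variation.

The two-point testing inequality then shows that $P(|\tilde\kappa_{n_k}-\kappa|\ge k\alpha_{n_k})$ has prior mean at least $1/4$. By the reverse Fatou lemma, its limit superior is at least $1/4$ for some member of the family. This proves unattainability.

(a) Let $\beta_l=a_l\omega(1/\nu_l)$ and $h(y)=\sum_l\beta_l\cos(\nu_ly)$. Concavity gives $\omega(1/\nu)\min(2,\nu s)\le2\omega(s)$, so $h$ has modulus $\omega$. By (5.2),
$$\kappa=\frac16\sum_la_l\beta_l\sum_{x=0}^2\cos(\nu_l\vartheta x).$$
Take $\vartheta=\pi\sum_li_l/\nu_l$ with bits $i_l\in\{0,1\}$. Then $|\cos(\nu_k\vartheta)|\ge1/2$ for all $k$.

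Changing $i_k$ moves $\vartheta$ by $\pi/\nu_k$. In $\kappa$, this leaves the terms with $l>k$ unchanged, as well as those with $l=k$ and $x\in\{0,2\}$. It reverses the sign of the term with $l=k$ and $x=1$. The terms with $l<k$ change by $O(\nu_{k-1}/\nu_k)$ in total. Since $\nu\omega(1/\nu)\to\infty$, the change in $\kappa$ is at least $a_k^2\omega(1/\nu_k)/12$ once $\nu_k$ is large.

The data are affected only through the responses at $X=2$, which are shifted by $s=2\pi/\nu_k$. All terms of $f/f_0$ with $l\ge k$ are invariant under this shift. Since $f/f_0\in[1/2,3/2]$,
$$\|\sqrt f(\cdot-s)-\sqrt f\|_2\le C\nu_{k-1}/\nu_k$$
with an absolute constant $C\ge1$. For $n_k=\lfloor\{\nu_k/(2C\nu_{k-1})\}^2\rfloor$, the total variation distance between the two sample laws is therefore at most $1/2$.

Finally, $\omega(n_k^{-1/2})\le4C\nu_{k-1}\,\omega(1/\nu_k)$ by concavity. So $2k\alpha_{n_k}\le a_k^2\omega(1/\nu_k)/12$ once $\nu_k$ is large.

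(b) Let $h(y)=\sum_la_l\cos(\nu_ly)$. Take $\vartheta$ uniform on $[1,2]$, and independent fair signs $s_l$. Let $EZ=1/2$. Given $Z=1$, let $X$ have density $f_0$. Given $Z=0$, let it have density
$$f_0(x)\Big\{1+\sum_ls_la_l\cos(\nu_l\vartheta x)\Big\}.$$
Then $2/5\le\pi(\cdot)\le2/3$, and (5.2) gives $\kappa=\sum_ls_la_l^3/8$. Choose increasing $n_k$ with $2k\alpha_{n_k}\le a_k^3/4$.

Let $\Pi_l^n$ be the density of a sample of size $n$, integrated over $\vartheta$, when this series and the series in $f$ are cut off after the $l$th term. Expand the product in these $l$th terms. At a fixed sample point, $\Pi_l^n-\Pi_{l-1}^n$ is then a finite linear combination, with bounded coefficients, of integrals
$$\int_1^2A(\vartheta)\exp(\mathrm i\nu_l\vartheta t)\,d\vartheta .$$
Here $A$ is bounded and does not depend on $\nu_l$, and $t$ is a nonempty signed sum of covariate values, which is nonzero almost everywhere.

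By the Riemann–Lebesgue lemma and Scheffé's theorem, $\Pi_l^n\to\Pi_{l-1}^n$ in total variation as $\nu_l\to\infty$. Choose $\nu_l$ so that the distance is at most $2^{-l-2}$ for all $n\le n_l$ and all $s_1,\dots,s_l$. Summing over $l\ge k$, the law of a sample of size $n_k$, given the signs, is within $1/4$ of $\Pi_{k-1}^{n_k}$. The latter does not involve $s_k$, which gives the required bound $1/2$. □

## APPENDIX

Let $(X_j,\varepsilon_j)$, $j\le m$, be as in Section 4, and put $W_j(A)=\mathbf 1\{\varepsilon_j\in A\}-F(A)$.

LEMMA A.1. *Let $q_j$ and $e_j\ge0$ be functions of $X_1,\dots,X_m$.*

(i) *Given the covariates, the expectations of*
$$\sup_{u<u'}|\operatorname{av}q_jW_j((u,u'])|\qquad\text{and}\qquad\sup_{u\in\mathbb R,\,s\ge0}|\operatorname{av}q_jW_j([u-se_j,u+se_j])|$$
*are at most $C(\operatorname{av}q_j^2/m)^{1/2}$, with $C$ universal.*

(ii) *Suppose that $F$ is continuous and $\operatorname{av}\{q_j-q(X_j)\}^2=o_p(1)$ for some $q\in L_2(G_1)$. Then the first supremum, restricted to $u'-u\le\eta_m$ with $\eta_m\to0$, is $o_p(m^{-1/2})$.*

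PROOF. (i) Intervals form a VC class. So do the sets $\{(e,y):|y-u|\le se\}$, each being an intersection of two half-planes. Symmetrize, and apply Dudley's bound to the resulting Rademacher sum. Its covering numbers are polynomial, uniformly in the weights $q_j^2$. See van der Vaart and Wellner (1996, Section 2.3, Corollary 2.2.8 and Theorem 2.6.4).

(ii) By (i), we may replace $q_j$ by $q(X_j)$. The functions $q(x)[\mathbf 1\{y\le u\}-F(u)]$, $u\in\mathbb R$, form a Donsker class. The claim follows from asymptotic equicontinuity and the uniform continuity of $F$. □
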